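# The full multifractal formalism from thermodynamics, without specification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Climenhaga showed that the entropy spectrum of Birkhoff averages is the Legendre transform of the pressure wherever the pressure is differentiable and equilibrium states exist. That theorem and its later extensions obtain lower bounds from ergodic measures carried by the level sets. Sets that carry no invariant measure have so far been treated by assuming some form of specification.

We remove that assumption. For an asymptotically entropy expansive map, differentiability of the pressure on a dense space of potentials gives the whole spectrum of every vector observable, including its boundary. It also gives the pressure of every set of points with prescribed limit measures. Under upper semicontinuity of entropy alone, it gives full pressure of the irregular set. The results have local versions, and an example shows that the expansiveness hypothesis cannot be weakened to upper semicontinuity.

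## 1. Introduction

Let $f\colon X\to X$ be a continuous map of a compact metric space. We assume finite topological entropy, although Theorems A(1) and C do not use this. Let $\mathcal M$ be the set of invariant probability measures and $\mathcal E$ the set of ergodic ones. For a bounded Borel function $u$, put
$$F_u(\mu)=h(\mu)+\int u\,d\mu,\qquad P(u)=\sup_{\mathcal M}F_u .$$
A maximiser is an *equilibrium state*. We abbreviate "$h$ is upper semicontinuous on $\mathcal M$" to (USC).

We write $P_Z(\xi)$ for the Pesin–Pitskel' pressure of $\xi\in C(X)$ on $Z\subset X$. Thus $h_{\rm top}(Z)=P_Z(0)$ is Bowen's entropy, and $P_\emptyset=-\infty$. The tail entropy is denoted $h^*$. The condition $h^*=0$ is asymptotic entropy expansiveness. It holds for expansive maps and for $C^\infty$ maps of compact manifolds [Bu], and it implies (USC) [M]. Definitions are recalled in §2.

Let $E_n(x)=\frac1n\sum_{i<n}\delta_{f^ix}$, and let $V(x)\subset\mathcal M$ be the set of limit points of this sequence. It is a *continuum*, that is, a nonempty compact connected set. Put
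$$G_{\mathcal K}=\{x:V(x)=\mathcal K\},\qquad G_\mu=G_{\{\mu\}}.$$

Let $\mathcal R$ be the space of bounded Borel functions whose discontinuity set is null for every $\mu\in\mathcal M$, with the supremum norm. It contains $C(X)$ and the class $\mathcal A_f$ of [C1]. For $\Phi\in\mathcal R^d$, $q,\alpha\in\mathbb R^d$ and $A\subset\mathbb R^d$, put
$$K'(A)=\{x:\text{the set of limit points of }\tfrac1nS_n\Phi(x)\text{ is }A\},\qquad K_\alpha=K'(\{\alpha\}),$$
$$T(q)=P(q\cdot\Phi),\qquad T^*(\alpha)=\inf_q\,(T(q)-q\cdot\alpha),$$
where $S_n$ denotes the Birkhoff sum. Let $Q(\alpha)$ be the set of $q$ at which the infimum is attained. The *multifractal formalism* at $\alpha$ is the identity
$$h_{\rm top}(K_\alpha)=T^*(\alpha).\tag{MF}$$

### 1.1. Previous results

**Thermodynamic hypotheses.**

- Climenhaga [C1, Theorem 2.1] treats $d=1$ and $\varphi\in\mathcal A_f$. He shows that $T$ is the Legendre transform of the spectrum. He proves (MF) on $(T'(q_1+),T'(q_2-))$ when $T$ is $C^1$ on $(q_1,q_2)$ and equilibrium states exist there.
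- Feng and Huang [FH] prove (MF) under (USC) at all one-sided derivatives of $T$ and at the two endpoints. They also treat vector and subadditive potentials.
- Climenhaga [C2], extending [BSS] by an idea of Hofbauer, assumes (USC) and unique equilibrium states on a dense subspace of $C(X)$. He obtains (MF), and versions for pressure and for ratios, for every $\Phi\in C(X)^d$ and every $\alpha$ in the *interior* of $\{\int\Phi\,d\mu:\mu\in\mathcal M\}$.

**Specification hypotheses.** Under specification or its variants, much more is known [TV, FLP, PS2]. Pfister and Sullivan [PS2] prove $h_{\rm top}(G_{\mathcal K})=\inf_{\mathcal K}h$ under the $g$-almost product property and uniform separation. The case $\mathcal K=\{\mu\}$, called *saturation*, does not need uniform separation. Irregular sets have full entropy or pressure in such settings [BS, Th, Ti].

These further conclusions have been out of reach of the thermodynamic approach. In [C2] Climenhaga raises the problem of computing $P_{K'(A)}$ and remarks that the lower bound "seems to require the orbit-gluing approach". The survey [C3] makes the same point about irregular sets. Holanda's recent thermodynamic treatment of countably many observables [H] takes saturation as an additional hypothesis.

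### 1.2. New results

Let $D\subset\mathcal R$ be a linear subspace. Call $u\in D$ *smooth* if it has an equilibrium state and $t\mapsto P(u+tg)$ is differentiable at $0$ for every $g\in D$. For $\psi\in\overline D$, let
$$R_D(\psi)=\inf\{\|u-\psi\|:u\in D\text{ is not smooth}\}\in[0,\infty].$$
A potential $\psi\notin D$ can have a phase transition and still satisfy $R_D(\psi)>0$. If $D\subset C(X)$ and (USC) holds, uniqueness of the equilibrium state implies smoothness [W2]. So the hypotheses of [C2] give $R_D\equiv\infty$.

**Theorem A.** *Let $\Phi\in\mathcal R^d$.*

1. *For all $q$, we have $T(q)=\sup_\alpha(h_{\rm top}(K_\alpha)+q\cdot\alpha)$. In particular, $K_\alpha=\emptyset$ if $T^*(\alpha)<0$.*
2. *Suppose that $\Phi\in\overline D^{\,d}$, that $Q(\alpha)$ is nonempty and bounded, and that $R_D(q\cdot\Phi)>0$ for all $q\in Q(\alpha)$. Then (MF) holds at $\alpha$.*

*Now suppose that $h^*=0$ and that $D$ is a dense subspace of $C(X)$.*

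3. *If there is one $q\in Q(\alpha)$ with $q\cdot\Phi\in C(X)$ and $R_D(q\cdot\Phi)>0$, then (MF) holds at $\alpha$.*
4. *If every element of $D$ is smooth, then (MF) holds at every $\alpha\in\mathbb R^d$. Moreover, for every continuum $A\subset\mathbb R^d$ and every $\xi\in C(X)$,*
$$P_{K'(A)}(\xi)=\inf_{\alpha\in A}\ \inf_{q\in\mathbb R^d}\big(P(\xi+q\cdot\Phi)-q\cdot\alpha\big).$$

Parts 1 and 2 with $D=\mathbb R\varphi$ give the formulas of [C1, Theorem 2.1], because for $\alpha$ in the interval considered there, $Q(\alpha)$ is a nonempty compact subset of $(q_1,q_2)$. Part 2 with $D$ dense gives (MF) in the range of [C2]. These two parts only refine known arguments. The main advance is in parts 3 and 4, which follow from the next theorem.

**Theorem B.** *Assume (USC). Let $D$ be a dense subspace of $C(X)$, and let $\psi\in C(X)$ satisfy $R=R_D(\psi)>0$. Let $\mathcal N_\psi$ be the set of $\mu\in\mathcal M$ almost all of whose ergodic components $\nu$ satisfy*
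$$F_\psi(\nu)>P(\psi)-2R.$$
*(This set contains all equilibrium states of $\psi$, and it equals $\mathcal M$ if $R=\infty$.)*

1. *For every continuum $\mathcal K\subset\mathcal N_\psi$ and every $\xi\in C(X)$,*
$$\inf_{\mathcal K}F_\xi-h^*\ \le\ P_{G_{\mathcal K}}(\xi)\ \le\ \inf_{\mathcal K}F_\xi .$$
2. *Let $\mathrm{Irr}$ be the set of $x$ such that $\frac1nS_n\varphi(x)$ diverges for every $\varphi\in\mathcal R$ whose integral is nonconstant on $\mathcal N_\psi$. Then $P_{\mathrm{Irr}}(\psi)=P(\psi)$.*

Thus, under exactly the hypotheses of [C2], the irregular set has full pressure for every continuous potential. If also $h^*=0$, the system is saturated, and Theorem A(4) solves the problem on $K'(A)$ raised there. In §6 we show that saturation and A(4) can both fail under the hypotheses of [C2] alone.

The following theorem replaces specification. Here $h(\nu,\delta)$ is Katok's entropy at scale $\delta$.

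**Theorem C.** *Let $\mathcal F\subset\mathcal E$ have convex weak\* closure. Let $\mathcal K\subset\overline{\mathcal F}$ be a continuum, and let $O\subset X$ be an open set of positive measure for some member of $\mathcal F$. Then $G_{\mathcal K}\cap O\neq\emptyset$, and for all $\xi\in C(X)$ and $\delta_0>0$,*
$$P_{G_{\mathcal K}\cap O}(\xi)\ \ge\ \inf_{\nu\in\mathcal F}\Big(h(\nu,\delta_0)+\int\xi\,d\nu\Big).$$

Call a convex set $\mathcal N\subset\mathcal M$ *entropy-dense* if each $\mu\in\mathcal N$ is the limit of ergodic measures $\nu_j\in\mathcal N$ with $\liminf h(\nu_j)\ge h(\mu)$.

**Corollary D.**

1. *If $\mathcal E$ is dense in $\mathcal M$, then every continuum in $\mathcal M$ equals $V(x)$ for some $x$. In particular, every invariant measure has a generic point.*
2. *If $\mathcal M$ is entropy-dense and $h^*=0$, then $P_{G_{\mathcal K}}(\xi)=\inf_{\mathcal K}F_\xi$ for every continuum $\mathcal K\subset\mathcal M$ and every $\xi\in C(X)$.*

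Gelfert and Kwietniak [GK] derive both the hypothesis and the conclusion of D(1) from conditions on periodic orbits. Part 2 applies to all maps with $h^*=0$ and the approximate product property, since that property implies entropy density [PS1]. It also applies to the minimal subshifts, provided by [DS], that have the same simplex of measures and entropy function as a full shift.

The threshold in Theorem B is optimal. Take the disjoint union of the full 2-shift and a fixed point $p$. Let $D$ consist of the locally constant functions and let $\psi=0$. Then $2R=\log 2$, so $\delta_p$ lies exactly at the threshold. The average of $\delta_p$ and the measure of maximal entropy has no generic point.

**The idea of Theorem C.** Suppose that a set of positive $\nu$-measure behaves as we wish up to a large time $L$. This is an open condition, so it is also seen by any ergodic $\rho$ close to $(1-t)\nu+t\sigma$. Two maximal inequalities control $\rho$-typical points at all times after $L$. We can therefore replace $\nu$ by $\rho$ while retaining the behaviour already prescribed. Repeating this steers an orbit along $\mathcal K$, and no orbit segments are ever joined.

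## 2. Preliminaries

Let $d_n(x,y)=\max_{0\le i<n}d(f^ix,f^iy)$, with open balls $B_n(x,\delta)$, called $(n,\delta)$-balls. Define $P_Z(\xi,\delta)$ as the infimum of those $s\in\mathbb R$ such that, for every $N$, there are countable covers of $Z$ by balls $B_{n_i}(x_i,\delta)$ with $n_i\ge N$ and with
$$\sum_i\exp(-sn_i+S_{n_i}\xi(x_i))$$
arbitrarily small. As $\delta\downarrow0$, this quantity increases to $P_Z(\xi)$ [B1, PP].

Fix a dense sequence $(g_j)_{j\ge1}$ in the unit ball of $C(X)$. The norm $\|\mu\|_w=\sum_j2^{-j}|\int g_j\,d\mu|$ metrises weak\* convergence of probability measures.

If probability measures $\mu_j$ converge to $\mu\in\mathcal M$ and $\varphi\in\mathcal R$, then $\int\varphi\,d\mu_j\to\int\varphi\,d\mu$, by the portmanteau theorem. Hence the set of limit points of $\frac1nS_n\Phi(x)$ is $\{\int\Phi\,d\mu:\mu\in V(x)\}$.

For $\nu\in\mathcal E$, let $N_\nu(n,\delta)$ be the least number of $(n,\delta)$-balls whose union has measure at least $1/2$. Put
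$$h(\nu,\delta)=\liminf_n\tfrac1n\log N_\nu(n,\delta).$$
Katok's formula [K] states that $h(\nu,\delta)\uparrow h(\nu)$ as $\delta\downarrow 0$. We also use Bowen's theorem that $h_{\rm top}(G_\nu)=h(\nu)$ for ergodic $\nu$ [B1].

Let $c_n(\delta,\varepsilon)$ be the least integer such that every $(n,\delta)$-ball is covered by that many $(n,\varepsilon)$-balls. The tail entropy is defined by
$$h^*(\delta)=\lim_{\varepsilon\to0}\limsup_n\tfrac1n\log c_n(\delta,\varepsilon),\qquad h^*=\lim_{\delta\to0}h^*(\delta).$$
Since $N_\nu(n,\varepsilon)\le N_\nu(n,\delta)c_n(\delta,\varepsilon)$, we have
$$h(\nu,\delta)\ge h(\nu)-h^*(\delta)\qquad(\nu\in\mathcal E).\tag{2.1}$$

If $\tau_\mu$ is the ergodic decomposition of $\mu$, then $h(\mu)=\int h\,d\tau_\mu$. So a smooth $u\in D$ has an ergodic equilibrium state $\nu$. Since $P(u+tg)\ge P(u)+t\int g\,d\nu$ for all $t$,
$$\frac d{dt}\Big|_{t=0}P(u+tg)=\int g\,d\nu\qquad(g\in D).\tag{2.2}$$

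The following upper bound is standard, going back to [B1, PP].

**Lemma 2.1.** *If $\mathcal L\subset\mathcal M$ and $Z=\{x:V(x)\cap\mathcal L\ne\emptyset\}$, then $P_Z(\xi)\le\sup_{\mathcal L}F_\xi$.*

*Proof.* Fix $\delta>0$ and $s>s'>\sup_{\mathcal L}F_\xi$. We claim that each $\mu\in\mathcal L$ has an open neighbourhood $U_\mu$ such that, for all large $n$,
$$\sum_{x\in\Gamma}e^{S_n\xi(x)}\le e^{ns'}$$
for every $(n,\delta)$-separated set $\Gamma\subset\{x:E_n(x)\in U_\mu\}$.

Otherwise there are $n_j\to\infty$ and separated sets $\Gamma_j\subset\{\|E_{n_j}-\mu\|_w<1/j\}$ violating the bound. Average the measures $E_{n_j}(x)$ over $x\in\Gamma_j$ with weights proportional to $e^{S_{n_j}\xi(x)}$. These averages converge to $\mu$. Misiurewicz's estimate (the second half of the proof of [W1, Theorem 9.10]) then gives
$$F_\xi(\mu)\ge\limsup_j\frac1{n_j}\log\sum_{x\in\Gamma_j}e^{S_{n_j}\xi(x)}\ge s',$$
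a contradiction.

Countably many sets $U_{\mu_i}$ cover $\mathcal L$. For each $x\in Z$ there is an $i$ with $E_n(x)\in U_{\mu_i}$ infinitely often. Maximal separated sets therefore give covers of $Z$ whose sums at exponent $s$ are at most $\sum_i\sum_{n\ge N_i}e^{-n(s-s')}$, where each $N_i$ may be taken as large as we like. Thus $P_Z(\xi,\delta)\le s$. ∎

## 3. Proof of Theorem C

For $B\subset X$, write $B^{(M)}=\bigcup_{0\le i<M}f^{-i}B$.

### 3.1. Two maximal inequalities

**Lemma 3.1.** *Let $\nu,\sigma\in\mathcal E$ and $t\in[0,1]$, and let $\rho_j\in\mathcal M$ converge to $(1-t)\nu+t\sigma$. If $r>\|\nu-\sigma\|_w$, then*
$$\lim_{L\to\infty}\limsup_{j\to\infty}\ \rho_j\{x:\|E_n(x)-\sigma\|_w\ge r\text{ for some }n\ge L\}=0.$$

*Proof.* Write $r_0=\|\nu-\sigma\|_w$ and $r=r_0+3\gamma$. The functions
$$\phi_\ell(x)=\max\{\|E_\ell(x)-\sigma\|_w-r_0,\,0\}$$
are continuous and uniformly bounded. They tend to $0$ both $\nu$-almost everywhere and $\sigma$-almost everywhere.

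The measure $E_n(x)$ is within $2\ell/n$ of $\frac1n\sum_{i<n}E_\ell(f^ix)$. Hence
$$\|E_n(x)-\sigma\|_w\le r_0+\tfrac1nS_n\phi_\ell(x)+2\ell/n.$$
For $L\ge2\ell/\gamma$, the set in the statement is therefore contained in $\{\sup_n\frac1nS_n\phi_\ell>\gamma\}$. By the maximal ergodic theorem, its $\rho_j$-measure is at most $\gamma^{-1}\int\phi_\ell\,d\rho_j$. Let $j\to\infty$, then $L\to\infty$, then $\ell\to\infty$. ∎

The next lemma is a coding argument in the style of Kraft's inequality and the Ornstein–Weiss covering method. It is essential that $\kappa$ does not depend on $M$.

**Lemma 3.2.** *Let $s<a$ and $\delta>0$. Let $(Y_i,n_i)$ be a countable family in which $Y_i$ is a nonempty closed set of $d_{n_i}$-diameter at most $2\delta$. Suppose that the weights*
$$w_i=\exp\Big(-sn_i+\sup_{Y_i}S_{n_i}\xi\Big)$$
*have finite sum. Put $W_n=\bigcup_{n_i=n}Y_i$ and $W_{\ge L}=\bigcup_{n\ge L}W_n$.*

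*Then there is $\kappa\in(0,1)$ with the following property. For every $M$ there is $L_*(M)$ such that*
$$\rho\big(W_{\ge L}^{(M)}\big)\le1-\kappa$$
*for all $L\ge L_*(M)$ and all $\rho\in\mathcal E$ with $h(\rho,3\delta)+\int\xi\,d\rho\ge a$.*

*Proof.* Cover $X$ by finitely many nonempty sets $Z_l$ of diameter at most $2\delta$. Choose $b>a-s$ so large that the weights $v_l=\exp(-b-s+\sup_{Z_l}\xi)$ have sum at most $1/4$. Put
$$\kappa=\frac{a-s}{2b}.$$
Given $M$, let $L$ be so large that $\sum_{n_i\ge L}w_i\le1/4$ and $M/L\le\kappa$. Fix $\rho$ as in the statement and $L'\ge L$. Put $W=\bigcup_{L\le n\le L'}W_n$ and $\eta=\rho(W^{(M)})$.

Call $(Z_l,1)$ a *short block*, of length $1$ and weight $v_l$. For $L\le n_i\le L'$, call $(Y_i,n_i)$ a *long block*, of length $n_i$ and weight $w_i$. A *word* is a nonempty finite sequence of blocks. Its length is the sum of their lengths and its weight is the product of their weights. The total weight of all words is at most $\sum_{m\ge1}2^{-m}=1$.

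Code each $x\in X$ by a word of length $N$, starting at time $j=0$ and stopping at time $N$, as follows.

- If $j\le N-L'$ and $f^jx\in W$, write a long block containing $f^jx$ and advance by its length.
- Otherwise, write a short block containing $f^jx$ and advance by one.

Points with the same code are within $d_N$-distance $2\delta$, so they lie in a single $(N,3\delta)$-ball. If the code of $x$ has $k(x)$ short blocks, its weight is at least
$$\exp\big(-sN+S_N\xi(x)-b\,k(x)\big).$$

Suppose that a short block is written at a time $j\le N-L'-M$ with $f^jx\in W^{(M)}$. Then a long block starts fewer than $M$ steps later. There are at most $N/L$ long blocks, so
$$k(x)\le\#\{j<N:f^jx\notin W^{(M)}\}+MN/L+L'+M.$$

Fix $\varepsilon>0$. By the ergodic theorem, for all large $N$ there is a set of $\rho$-measure at least $1/2$ on which every code has weight at least $e^{-N\beta}$, where
$$\beta=s-\int\xi\,d\rho+b(1-\eta+\kappa)+\varepsilon.$$
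There are at most $e^{N\beta}$ such codes, so $h(\rho,3\delta)\le\beta$. Letting $\varepsilon\to0$ gives $a\le s+b(1-\eta+\kappa)$, that is, $\eta\le1-\kappa$. Finally, let $L'\to\infty$. ∎

### 3.2. The construction

Let $a$ be the right-hand side in Theorem C, and let $Z=G_{\mathcal K}\cap O$. The number $a$ is finite, so the inequality $P_Z(\xi)\ge a$ will also show that $Z\neq\emptyset$.

Suppose instead that $P_Z(\xi)<s'<s<a$. Choose $\delta\le\delta_0/3$ so that $|\xi(x)-\xi(y)|\le s-s'$ whenever $d(x,y)\le\delta$. For each $m\ge1$, choose a cover of $Z$ by balls $B_{n_i}(x_i,\delta)$ with $n_i\ge m$ whose sum at exponent $s'$ is less than $2^{-m}$. Merge these covers into one family, and put $Y_i=\{y:d_{n_i}(x_i,y)\le\delta\}$.

Lemma 3.2 applies to this family and to every $\rho\in\mathcal F$. Each value of $n_i$ occurs only finitely often, because $w_i\ge e^{-n_i(|s|+\|\xi\|)}$. So every $W_n$ is closed. Moreover,
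$$\text{each point of }Z\text{ lies in }\operatorname{int}W_n\text{ for infinitely many }n.\tag{3.1}$$
We construct a point of $Z$ that violates (3.1).

Put $t=\kappa/4$. Choose $\sigma_1,\sigma_2,\ldots\in\mathcal F$ with $\|\sigma_{k+1}-\sigma_k\|_w\to0$ and with set of limit points $\mathcal K$. To do this, use connectedness to concatenate finite chains in $\mathcal K$, the $m$th being $1/m$-dense and having steps at most $1/m$. Then perturb the terms into $\mathcal F$ by amounts tending to $0$.

Choose $\nu_0\in\mathcal F$ and an open set $A_0$ with $\overline{A_0}\subset O$ and $\nu_0(A_0)>0$. Put $L_0=0$. We shall choose measures $\nu_k\in\mathcal F$ and integers $L_k>L_{k-1}$ inductively. For $k\ge1$ they determine
$$r_k=\|\nu_{k-1}-\sigma_k\|_w+2^{-k},\qquad \Omega_{k,n}=\{x\notin W_n:\|E_n(x)-\sigma_k\|_w<r_k\},$$
$$U_k=A_0\cap\bigcap_{1\le i<k}\ \bigcap_{L_i\le n<L_{i+1}}\Omega_{i,n},\qquad A_k=U_k\cap\bigcap_{n\ge L_k}\Omega_{k,n}.$$
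Whatever the choice of $L_k$, the set $U_k$ is open and contains $A_{k-1}$. We require
$$\nu_k(A_k)>0,\qquad\big\|\nu_k-(1-t)\nu_{k-1}-t\sigma_k\big\|_w<2^{-k}.\tag{3.2}$$

**The inductive step.** Suppose that $\nu_{k-1}(A_{k-1})>0$. Make the following choices in order.

1. Since $\overline{\mathcal F}$ is convex, choose $\rho_j\in\mathcal F$ converging to $(1-t)\nu_{k-1}+t\sigma_k$.
2. Since $\nu_{k-1}$ is ergodic, choose $M$ with $\nu_{k-1}(A_{k-1}^{(M)})>1-t$.
3. By Lemma 3.1, choose $L_k>\max\{L_{k-1},L_*(M)\}$ so that the set
$$B=\{x:\|E_n(x)-\sigma_k\|_w\ge r_k\text{ for some }n\ge L_k\}$$
satisfies $\limsup_j\rho_j(B)<t/M$.

The set $U_k^{(M)}$ is open and contains $A_{k-1}^{(M)}$. Hence
$$\liminf_j\rho_j(U_k^{(M)})\ge(1-t)^2>1-2t.$$
For all large $j$ we therefore have
$$\rho_j(U_k^{(M)})>1-2t,\qquad\rho_j(B^{(M)})<t,\qquad\rho_j\big(W_{\ge L_k}^{(M)}\big)\le1-4t.$$
The second inequality uses invariance, and the third is Lemma 3.2. Since $A_k=U_k\setminus(B\cup W_{\ge L_k})$, we have
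$$A_k^{(M)}\supset U_k^{(M)}\setminus\big(B^{(M)}\cup W_{\ge L_k}^{(M)}\big).$$
Thus $\rho_j(A_k^{(M)})>t$, and invariance gives $\rho_j(A_k)>0$. Taking $\nu_k=\rho_j$ with $j$ large gives (3.2).

**The limit point.** Put $e_k=\|\nu_{k-1}-\sigma_k\|_w$. By (3.2),
$$e_{k+1}\le(1-t)e_k+2^{-k}+\|\sigma_{k+1}-\sigma_k\|_w.$$
Since $t>0$ is fixed, $e_k\to0$, and so $r_k\to0$.

The sets $U_k$ are nonempty and nested, so there is a point $x\in\bigcap_k\overline{U_k}\subset O$. For $L_k\le n<L_{k+1}$ we have $x\in\overline{\Omega_{k,n}}$. Therefore
$$\|E_n(x)-\sigma_k\|_w\le r_k\qquad\text{and}\qquad x\notin\operatorname{int}W_n .$$
The first relation gives $V(x)=\mathcal K$, so $x\in Z$. The second holds for every $n\ge L_1$, contradicting (3.1). This proves Theorem C. ∎

## 4. Proofs of Theorem B and Corollary D

**Proposition 4.1.** *Let $\mathcal N\subset\mathcal M$ be nonempty, convex and entropy-dense, and let $\xi\in C(X)$.*

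1. *For every continuum $\mathcal K\subset\mathcal N$, we have $\inf_{\mathcal K}F_\xi-h^*\le P_{G_{\mathcal K}}(\xi)\le\inf_{\mathcal K}F_\xi$.*
2. *Assume (USC). Let $Z$ be the set of points at which the averages diverge for every $\varphi\in\mathcal R$ whose integral is nonconstant on $\mathcal N$. Then $P_Z(\xi)\ge\sup_{\mathcal N}F_\xi$.*

*Proof.* For $a\in\mathbb R$, put $\mathcal N^a=\{\mu\in\mathcal N:F_\xi(\mu)>a\}$. This set is convex, and its ergodic members are dense in it.

(1) The upper bound is Lemma 2.1 applied to each singleton in $\mathcal K$. For the lower bound, let $a<\inf_{\mathcal K}F_\xi$. The family $\mathcal F=\mathcal N^a\cap\mathcal E$ has convex closure containing $\mathcal K$. Theorem C and (2.1) give $P_{G_{\mathcal K}}(\xi)\ge a-h^*(\delta)$ for every $\delta>0$. Let $\delta\to0$ and $a\uparrow\inf_{\mathcal K}F_\xi$.

(2) Let $a'<a<\sup_{\mathcal N}F_\xi$, and put $\mathcal C=\overline{\mathcal N^a}$. This is a nonempty compact convex set, and $F_\xi\ge a$ on it by (USC). Since $\mathcal E$ is a $G_\delta$ subset of $\mathcal M$, the set $\mathcal E\cap\mathcal C$ is residual in $\mathcal C$. By Katok's formula, it is the union of the sets
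$$\mathcal F_m=\Big\{\nu\in\mathcal E\cap\mathcal C:h(\nu,1/m)+\int\xi\,d\nu>a'\Big\},\qquad m\ge1.$$
By Baire's theorem, some $\overline{\mathcal F_m}$ contains $\mathcal C\cap B$, where $B$ is an open $\|\cdot\|_w$-ball centred at some $\mu_0\in\mathcal N^a$. The closure of $\mathcal F_m\cap B$ is then the convex continuum $\mathcal K=\overline{\mathcal C\cap B}$. Theorem C gives $P_{G_{\mathcal K}}(\xi)\ge a'$.

For each $\mu\in\mathcal N$, we have $(1-t)\mu_0+t\mu\in\mathcal K$ for small $t>0$. So an integral that is nonconstant on $\mathcal N$ is also nonconstant on $\mathcal K$. Hence $G_{\mathcal K}\subset Z$, and the result follows. ∎

Corollary D(1) is Theorem C with $\mathcal F=\mathcal E$. Corollary D(2) is Proposition 4.1(1) with $\mathcal N=\mathcal M$.

Since $\sup_{\mathcal N_\psi}F_\psi=P(\psi)=P_X(\psi)$, Theorem B follows from Proposition 4.1 and the next result. The case $R=\infty$ is known; see [IP, Co]. The perturbation in Step 2 is of the Bishop–Phelps type used in [IP].

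**Proposition 4.2.** *Under the hypotheses of Theorem B, the set $\mathcal N_\psi$ is convex and entropy-dense.*

*Proof.* Convexity holds because $\mu\mapsto\tau_\mu$ is affine. Put $I=P(\psi)-F_\psi\ge0$, and let $\mu\in\mathcal N_\psi$. It suffices to find ergodic $\nu_j\to\mu$ with $\liminf h(\nu_j)\ge h(\mu)$. Indeed, then $\limsup I(\nu_j)\le I(\mu)<2R$, so $\nu_j\in\mathcal N_\psi$ for large $j$.

Condition $\tau_\mu$ on $\{I\le2r\}$ and let $r\uparrow R$. The resulting invariant measures converge to $\mu$, and their entropies converge to $h(\mu)$. By a diagonal argument, we may therefore assume that $I\le2r$ holds $\tau_\mu$-almost everywhere, for some $r\in(0,R)$. Define
$$\Delta(u)=P(u)-F_u(\mu)\ge0\qquad(u\in C(X)).$$

*Step 1: $\inf_{\|g\|\le r}\Delta(\psi+g)=0$.*

Put $J(x)=\min\{I(\nu),2r\}$ if $x\in G_\nu$ for some $\nu\in\mathcal E$, and $J(x)=0$ otherwise. This Borel function satisfies $|J-r|\le r$ and $\int J\,d\mu=I(\mu)$. It also satisfies $\int J\,d\mu'\le I(\mu')$ for all $\mu'\in\mathcal M$. Writing $\|\cdot\|_*$ for the norm dual to that of $C(X)$, we obtain
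$$F_\psi(\mu')-F_\psi(\mu)=I(\mu)-I(\mu')\le\int(J-r)\,d(\mu-\mu')\le r\|\mu-\mu'\|_*.$$

The expression $F_\psi(\mu')-F_\psi(\mu)+\int g\,d(\mu'-\mu)$ is affine and upper semicontinuous in $\mu'$ on the compact convex set $\mathcal M$. It is affine and continuous in $g$. Sion's minimax theorem [S] therefore gives
$$\inf_{\|g\|\le r}\Delta(\psi+g)=\sup_{\mu'\in\mathcal M}\big(F_\psi(\mu')-F_\psi(\mu)-r\|\mu'-\mu\|_*\big)\le0.$$

*Step 2: approximation by equilibrium states.*

Fix $c>0$ with $r+2c<R$, and a sequence $(u_i)$ in $D$ that is dense in $C(X)$. Let $j\ge1$. By Step 1 and the continuity of $\Delta$, there is $\chi\in D$ with $\|\chi-\psi\|\le r+c$ and $\Delta(\chi)<c/j$.

On the finite-dimensional space $D_j=\operatorname{span}(\chi,u_1,\dots,u_j)$, the function
$$u\mapsto\Delta(u)+\tfrac1j\|u-\chi\|$$
tends to infinity with $\|u\|$, so it has a minimiser $u$. Comparison with $\chi$ gives $\|u-\chi\|\le c$. Thus $\|u-\psi\|<R$, and $u$ is smooth. Let $\nu_j$ be an ergodic equilibrium state of $u$.

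Minimality gives $\Delta(u+tg)\ge\Delta(u)-|t|\,\|g\|/j$ for $g\in D_j$ and $t\in\mathbb R$. By (2.2),
$$\Big|\int g\,d\nu_j-\int g\,d\mu\Big|\le\frac{\|g\|}j\qquad(g\in D_j).$$
Hence $\nu_j\to\mu$. Taking $g=u$, we also get
$$h(\nu_j)=P(u)-\int u\,d\nu_j\ge h(\mu)+\int u\,d(\mu-\nu_j)\ge h(\mu)-\frac{\|\psi\|+r+2c}{j}.\qquad∎$$

## 5. Proof of Theorem A

**Part 1.** By Lemma 2.1,
$$h_{\rm top}(K_\alpha)\le\sup\Big\{h(\mu):\int\Phi\,d\mu=\alpha\Big\}\le T(q)-q\cdot\alpha$$
for all $q$ and $\alpha$. This is also the upper bound in (MF).

Conversely, if $\nu\in\mathcal E$ and $\alpha=\int\Phi\,d\nu$, then $G_\nu\subset K_\alpha$. Hence $F_{q\cdot\Phi}(\nu)\le h_{\rm top}(K_\alpha)+q\cdot\alpha$. Take the supremum over $\nu$. The last assertion holds because nonempty sets have nonnegative entropy.

**Part 2.** We localise the approximation argument of Hofbauer and Climenhaga [C2]. Put $\Psi(q)=T(q)-q\cdot\alpha$ and fix $q_0\in Q(\alpha)$.

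The set $Q(\alpha)$ is compact and convex, and $R_D$ is either $1$-Lipschitz or identically infinite. So $Q(\alpha)$ has a compact convex neighbourhood $N$ on which $R_D(q\cdot\Phi)\ge R_0$ for some $R_0>0$. Put
$$\gamma=\min_{\partial N}\Psi-\Psi(q_0)>0.$$

Let $0<\varepsilon<\min\{R_0,\gamma/2\}$. Choose $\tilde\Phi\in D^d$ with $\|q\cdot\tilde\Phi-q\cdot\Phi\|\le\varepsilon$ for all $q\in N$. For these $q$ the potential $q\cdot\tilde\Phi$ is smooth. Let $\nu_q$ be an ergodic equilibrium state for it.

For $g\in D$, (2.2) and convexity show that $\int g\,d\nu_q$ is both the infimum over $t>0$ and the supremum over $t<0$ of
$$\frac{P(q\cdot\tilde\Phi+tg)-P(q\cdot\tilde\Phi)}t .$$
It is therefore continuous in $q\in N$. By uniform approximation, so is $H(q)=\int\Phi\,d\nu_q-\alpha$.

For $q\in N$ we have
$$h(\nu_q)+q\cdot H(q)\ge\Psi(q)-2\varepsilon,\qquad h(\nu_q)+q_0\cdot H(q)\le\Psi(q_0).$$
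Subtracting gives $(q-q_0)\cdot H(q)\ge\gamma-2\varepsilon>0$ on $\partial N$. The linear homotopy from $H$ to $q\mapsto q-q_0$ thus has no zero on $\partial N$. By Brouwer degree, $H(q)=0$ for some $q\in N$. For this $q$,
$$h_{\rm top}(K_\alpha)\ge h(\nu_q)\ge\Psi(q)-2\varepsilon\ge T^*(\alpha)-2\varepsilon.$$
Let $\varepsilon\to0$.

**Parts 3 and 4.** Here (USC) holds. Put
$$\Lambda_\xi(\alpha)=\max\Big\{F_\xi(\mu):\mu\in\mathcal M,\ \int\Phi\,d\mu=\alpha\Big\},$$
with value $-\infty$ if there is no such $\mu$. This function is concave and upper semicontinuous, and $\sup_\alpha(\Lambda_\xi(\alpha)+q\cdot\alpha)=P(\xi+q\cdot\Phi)$. By Fenchel–Moreau duality,
$$\Lambda_\xi(\alpha)=\inf_q\big(P(\xi+q\cdot\Phi)-q\cdot\alpha\big)\qquad(\alpha\in\mathbb R^d).\tag{5.1}$$

In part 3, (5.1) gives a measure $\mu$ with $\int\Phi\,d\mu=\alpha$ and $h(\mu)=T^*(\alpha)=T(q)-q\cdot\alpha$. This is an equilibrium state of $\psi=q\cdot\Phi$, so it belongs to $\mathcal N_\psi$. Since $G_\mu\subset K_\alpha$, Theorem B(1) gives (MF).

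In part 4, Lemma 2.1 gives $P_{K'(A)}(\xi)\le\Lambda_\xi(\alpha)$ for each $\alpha\in A$. For the lower bound, let $a<\inf_A\Lambda_\xi$ be real and put
$$\mathcal K=\Big\{\mu\in\mathcal M:\int\Phi\,d\mu\in A,\ F_\xi(\mu)\ge a\Big\}.$$
This set is compact. The continuous map $\mu\mapsto\int\Phi\,d\mu$ sends it onto the connected set $A$ with convex fibres, so $\mathcal K$ is connected. Since $G_{\mathcal K}\subset K'(A)$, Theorem B(1) with $R=\infty$ gives $P_{K'(A)}(\xi)\ge a$. Together with (5.1), this proves the formula. The case $A=\{\alpha\}$, $\xi=0$ is (MF). ∎

## 6. Upper semicontinuity is not enough

**Theorem E.** *There is a system of finite entropy with the following properties.*

- *It satisfies (USC).*
- *Every potential in some dense subspace of $C(X)$ has a unique equilibrium state.*
- *There are $\Phi\in C(X)^2$ and $\alpha\in\mathbb R^2$ with $h_{\rm top}(K_\alpha)=0<T^*(\alpha)$. In particular, the system is not saturated.*

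*Proof.* **The system.** Let $\Sigma\subset\{0,1\}^{\mathbb Z}$ be a uniquely ergodic subshift whose invariant measure $\mu_0$ has positive entropy [G]. Fix $w\in\Sigma$.

Let $Y\subset\{0,1,*\}^{\mathbb Z}$ consist of the sequences all of whose $*$-free words occur in $\Sigma$. Words of $Y$ can be concatenated freely by inserting a star between them. So $Y$ has specification, and locally constant potentials on $Y$ have unique equilibrium states [B2].

For $y\in Y$, let $k_i=k_i(y)=\inf\{k\ge0:y_{i-k}=*\}$, which may be infinite. Define $\Theta\colon Y\to(\{0,1,*\}\times[0,1])^{\mathbb Z}$ by
$$\Theta(y)_i=\begin{cases}(w_{k_i},\,y_i/k_i)&\text{if }1\le k_i<\infty,\\(y_i,\,0)&\text{otherwise.}\end{cases}$$
Define $\Theta_m$ in the same way, with the first case restricted to $1\le k_i\le m$. These maps commute with the shift, and $\Theta_m$ is continuous. The map $\Theta$ is Borel. It is injective, because the positions of the stars in $\Theta(y)$ determine all $k_i$, after which $y$ can be read off.

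The set $X=\Theta(Y)$ is compact. To see this, suppose that $\Theta(y^{(j)})\to(v,z)$ and, passing to a subsequence, that $y^{(j)}\to y$. Then $v\in Y$ has the same stars as $y$. The set $\{i:k_i(y)=\infty\}$ is empty, all of $\mathbb Z$, or a left half-line followed by a star. On this set $z_i=0$. Replacing $y_i$ by $v_i$ there gives $y'\in Y$ with $\Theta(y')=(v,z)$.

Let $f$ be the shift on $X$. Since $\Theta$ is a Borel conjugacy, $\Theta_*\colon\mathcal M(Y)\to\mathcal M(X)$ is an affine bijection that preserves entropy.

**The map $\Theta_*$ is a homeomorphism.** Let $g$ be a continuous function on the ambient sequence space that depends only on the coordinates in $[-r,r]$. Put $c=\int g(u,0)\,d\mu_0(u)$. Call a maximal $*$-free interval of $y$ a *run*.

Consider a finite run of length $n>m$, in either $\Theta(y)$ or $\Theta_m(y)$. Discard its first $\lceil\sqrt m\rceil$ positions and $O(r)$ further positions. What remains splits into at most two intervals. On each of them, the first components seen by $g$ spell a word of $\Sigma$, and the second components are at most $m^{-1/2}$.

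Now $g$ is uniformly continuous, and ergodic averages converge uniformly on $\Sigma$. Hence, for both $\Theta(y)$ and $\Theta_m(y)$, the sum of $g$ over the run is within $\varepsilon_mn$ of $nc$, where $\varepsilon_m\to0$ does not depend on $y$ or on the run.

If $y$ has infinitely many stars in both directions, then $\Theta(y)$ and $\Theta_m(y)$ agree outside the runs longer than $m$. If $y$ has no stars, they agree everywhere. For any $\mu\in\mathcal M(Y)$, almost every $y$ is of one of these two kinds. The ergodic theorem therefore gives
$$\Big|\int g\circ\Theta\,d\mu-\int g\circ\Theta_m\,d\mu\Big|\le2\varepsilon_m+\frac{4r\|g\|}m .$$
So $\mu\mapsto\int g\circ\Theta\,d\mu$ is a uniform limit of continuous functions. Thus $\Theta_*$ is continuous, and hence a homeomorphism. In particular, $X$ has finite entropy and satisfies (USC).

**The dense subspace.** For any compact system, every continuous affine function on $\mathcal M$ has the form $\mu\mapsto\int g\,d\mu$ with $g$ continuous [IP, J]. By the open mapping theorem, the map from $C(X)$ to the space of these affine functions is open.

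Locally constant functions on $Y$ induce, through $\Theta_*$, a dense subspace of the continuous affine functions on $\mathcal M(X)$. Its preimage $D\subset C(X)$ is therefore a dense subspace. Every member of $D$ has a unique equilibrium state.

**The level set.** Write points of $X$ as $(v,z)$, and put
$$\Phi=\big(\mathbf 1_{\{v_0=*\}},\ \mathbf 1_{\{v_0=*,\ v_1\ne*\}}\big),\qquad\alpha=(\tfrac12,0).$$
The measure $\mu=\Theta_*(\frac12\mu_0+\frac12\delta_{*^\infty})$ has $\int\Phi\,d\mu=\alpha$. Hence $T^*(\alpha)\ge h(\mu)=\frac12h(\mu_0)>0$. By Theorem B, $K_\alpha\supset G_\mu\ne\emptyset$.

Fix $\delta>0$. Choose $m$ so that two points are less than $\delta$ apart whenever, on $[-m,m]$, their first components agree and their second components differ by at most $1/m$.

Fix $\varepsilon\in(0,\frac12)$. Let $Z_N$ be the set of points that have a star in $[0,N]$ and, for every $n\ge N$, at most $\varepsilon n$ changes between star and non-star in $[0,n]$. Then $K_\alpha\subset\bigcup_NZ_N$.

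For $\Theta(y)\in Z_N$, the coordinates in $[-m,n+m]$ are determined to accuracy $1/m$ by the following data:

- a bounded amount of information about the coordinates in $[-m,N]$;
- the positions of the changes in $[0,n+m]$;
- the first $m$ symbols of $y$ in each run that starts in $[1,n+m]$.

So $Z_N$ is covered by $\exp(n\theta(\varepsilon)+o(n))$ balls $B_n(\cdot,\delta)$, where
$$\theta(\varepsilon)=-\varepsilon\log\varepsilon-(1-\varepsilon)\log(1-\varepsilon)+\varepsilon m\log2 .$$
By countable stability, $P_{K_\alpha}(0,\delta)\le\theta(\varepsilon)$. Let $\varepsilon\to0$ and then $\delta\to0$. This gives $h_{\rm top}(K_\alpha)=0$, and hence $h_{\rm top}(G_\mu)=0<h(\mu)$. ∎

In this example $\alpha$ is a boundary point of $\{\int\Phi\,d\mu:\mu\in\mathcal M\}$. We do not know whether (USC) suffices in Theorem A(4) for nondegenerate continua $A$ in the interior of that set.

## References

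[BS] L. Barreira, J. Schmeling, *Sets of "non-typical" points have full topological entropy and full Hausdorff dimension*, Israel J. Math. 116 (2000).

[BSS] L. Barreira, B. Saussol, J. Schmeling, *Higher-dimensional multifractal analysis*, J. Math. Pures Appl. 81 (2002).

[B1] R. Bowen, *Topological entropy for noncompact sets*, Trans. Amer. Math. Soc. 184 (1973).

[B2] R. Bowen, *Some systems with unique equilibrium states*, Math. Systems Theory 8 (1974/75).

[Bu] J. Buzzi, *Intrinsic ergodicity of smooth interval maps*, Israel J. Math. 100 (1997).

[C1] V. Climenhaga, *Multifractal formalism derived from thermodynamics*, arXiv preprint, February 2010.

[C2] V. Climenhaga, *Topological pressure of simultaneous level sets*, Nonlinearity 26 (2013); arXiv:1108.0063.

[C3] V. Climenhaga, *The thermodynamic approach to multifractal analysis*, Ergodic Theory Dynam. Systems 34 (2014); arXiv:1102.5427.

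[Co] H. Comman, *Criteria for the density of the graph of the entropy map restricted to ergodic states*, arXiv:1512.05858.

[DS] T. Downarowicz, J. Serafin, *Possible entropy functions*, Israel J. Math. 135 (2003).

[FLP] A. Fan, L. Liao, J. Peyrière, *Generic points in systems of specification and Banach valued Birkhoff ergodic average*, Discrete Contin. Dyn. Syst. 21 (2008).

[FH] D.-J. Feng, W. Huang, *Lyapunov spectrum of asymptotically sub-additive potentials*, Comm. Math. Phys. 297 (2010); arXiv:0905.2680.

[GK] K. Gelfert, D. Kwietniak, *On density of ergodic measures and generic points*, Ergodic Theory Dynam. Systems 38 (2018); arXiv:1404.0456.

[G] C. Grillenberger, *Constructions of strictly ergodic systems I. Given entropy*, Z. Wahrsch. Verw. Gebiete 25 (1973).

[H] C. E. Holanda, *Ergodic full measures and entropy spectrum for countable observables on compact spaces*, arXiv:2611.04404.

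[IP] R. B. Israel, R. R. Phelps, *Some convexity questions arising in statistical mechanics*, Math. Scand. 54 (1984).

[J] O. Jenkinson, *Every ergodic measure is uniquely maximizing*, Discrete Contin. Dyn. Syst. 16 (2006).

[K] A. Katok, *Lyapunov exponents, entropy and periodic orbits for diffeomorphisms*, Publ. Math. IHÉS 51 (1980).

[M] M. Misiurewicz, *Topological conditional entropy*, Studia Math. 55 (1976).

[PP] Ya. Pesin, B. Pitskel', *Topological pressure and the variational principle for noncompact sets*, Funct. Anal. Appl. 18 (1984).

[PS1] C.-E. Pfister, W. G. Sullivan, *Large deviations estimates for dynamical systems without the specification property. Application to the β-shifts*, Nonlinearity 18 (2005).

[PS2] C.-E. Pfister, W. G. Sullivan, *On the topological entropy of saturated sets*, Ergodic Theory Dynam. Systems 27 (2007).

[S] M. Sion, *On general minimax theorems*, Pacific J. Math. 8 (1958).

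[TV] F. Takens, E. Verbitskiy, *On the variational principle for the topological entropy of certain non-compact sets*, Ergodic Theory Dynam. Systems 23 (2003).

[Th] D. Thompson, *The irregular set for maps with the specification property has full topological pressure*, Dyn. Syst. 25 (2010); arXiv:0807.2123.

[Ti] X. Tian, *Topological pressure for the completely irregular set of Birkhoff averages*, arXiv:1408.3960.

[W1] P. Walters, *An Introduction to Ergodic Theory*, Springer, 1982.

[W2] P. Walters, *Differentiability properties of the pressure of a continuous transformation on a compact metric space*, J. London Math. Soc. 46 (1992).
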